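# A short proof of the heat flow estimates on diamond fractals, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso Ruiz proved uniform and Lipschitz bounds for the heat kernel on generalized diamond fractals, and an $L^\infty$-to-Lipschitz bound for the heat semigroup with a logarithmic correction. She asked whether that correction is optimal. We give short, self-contained proofs of all three results and show that the correction is unnecessary. On every diamond fractal, with no condition on the parameters, $\operatorname{Lip}(P_tf)\le 5t^{-1/2}\|f\|_\infty$. The proof uses the method of images and one summation by parts.

## 1. Known and new results

A generalized diamond fractal $(F,d,\mu)$ is determined by integers $j_\ell,n_\ell\ge2$, $\ell\ge1$. One starts from the unit circle, viewed as two edges of length $\pi$. At step $\ell$, each edge is cut into $j_\ell$ equal pieces, and each piece is replaced by $n_\ell$ parallel copies. Section 2 gives precise definitions.

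Let $P_t$ be the heat semigroup, $p_t$ its kernel, and $\operatorname{Lip}$ the Lipschitz constant for $d$. Put $J_0=N_0=1$ and
$$
J_\ell=j_1\cdots j_\ell,\qquad N_\ell=n_1\cdots n_\ell,\qquad
\ell_t=\min\{\ell\ge1:J_\ell^{-2}\le t\},\qquad
\delta_t=\frac{\log N_{\ell_t-1}}{\log J_{\ell_t-1}} .
$$
When $\ell_t=1$ the last quotient is $0/0$, and we allow it to be assigned any fixed value.

### Previous results

Hambly and Kumagai [7] obtained heat kernel estimates for $j_\ell=n_\ell=2$. For general parameters, the main results of Alonso Ruiz [2, Theorems 4.1, 4.4 and 5.1] state that, for all $t>0$,
$$
(4\pi t)^{-1/2}\le\|p_t\|_\infty\le \tfrac1{2\pi}+(4\pi t)^{-1/2}+Ct^{-(1+\delta_t)/2},\tag{A}
$$
$$
\operatorname{Lip}p_t(x,\cdot)\le Ct^{-1-\delta_t/2},\tag{B}
$$
$$
\operatorname{Lip}(P_tf)\le C\,(1+\ell_t)\,t^{-1/2}\|f\|_\infty.\tag{C}
$$
They are proved under [2, Assumption 1], which includes the uniform bound
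$$
\sup_{k\ge1}\ \sum_{\ell\ge k}\frac{N_\ell J_\ell}{N_{k-1}J_{k-1}}\,e^{-(J_\ell/J_k)^2}<\infty.\tag{H}
$$
The term $\ell=k$ equals $n_kj_k/e$, so (H) forces both parameter sequences to be bounded.

For constant parameters and $t<1$, the factor $1+\ell_t$ in (C) is of order $1+|\log t|$. Whether this time dependence is optimal is posed as an open question in [2, Section 5]. Without that factor, (C) is the weak Bakry–Émery condition of [3] with $\kappa=1$ and walk dimension $2$.

I know of no other proof of (A)–(C) and of no improvement of (C). Two related general results do not apply here. Baudoin and Kelleher [5] prove $|\nabla P_tf|\le CP_t|\nabla f|$ for $t\le1$ on finite metric graphs. Their constant is necessarily at least the maximal degree minus one, and the graphs approximating $F$ have unbounded degrees. Baudoin and Yang [6] characterize the weak Bakry–Émery estimate under volume doubling, which fails on diamond fractals.

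### New results

**Theorem 1.** *For all parameter sequences, all $t>0$ and all $f\in L^\infty(F,\mu)$, the function $P_tf$ has a continuous version, and*
$$
|P_tf(x)-P_tf(y)|\le\frac{5}{\sqrt t}\,d(x,y)\,\|f\|_\infty\qquad(x,y\in F).
$$

**Theorem 2.** *Let $S(t)=\sum_{\ell\ge0}N_\ell e^{-J_\ell^2t/2}$. If $S(t)<\infty$, then $P_t$ has a continuous symmetric kernel, and*
$$
p_t(x,x)\ge\frac1{\sqrt{4\pi t}},\qquad
\Big|p_t(x,y)-\frac1{2\pi}\Big|\le\frac{2S(t)}{\sqrt{\pi t}},\qquad
\operatorname{Lip}p_t(x,\cdot)\le\frac{2S(t)}{\sqrt\pi\,t}.
$$
*If $\sup_\ell n_\ell<\infty$, then $S(t)\le Ct^{-\delta_t/2}$ for all $t>0$, so (A) and (B) hold.*

Theorem 1 implies (C). It removes both the factor $1+\ell_t$ and the assumption on the parameters, and it answers the open question in the negative. Theorem 2 gives (A) and (B) under a hypothesis weaker than (H), since $(j_\ell)$ is arbitrary.

The proofs of (B) and (C) in [2] each use an induction over the approximating graphs. The first also needs a case analysis of point configurations, and the second a term-by-term integration of two series for the circle kernel. None of this is needed below, and no lemma of [1] or [2] is assumed.

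Two ideas are borrowed. One is the decomposition of $P_t$ into levels (Lemma 3), which we reprove. It appears in recursive form in [1]; see also [4, 8]. The other is to split the levels at length scale $\sqrt t$, as in [2]. The new step is to add up the coarse levels before estimating them, because their mirror images telescope.

## 2. The space and its semigroup

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and regard functions on $\mathbb T$ as periodic functions on $\mathbb R$. Define nested grids by
$$
G_0=\varnothing,\qquad G_\ell=L_\ell\mathbb Z,\quad L_\ell=\pi/J_\ell\quad(\ell\ge1).
$$
For $\ell\ge1$, an *$\ell$-cell* is a component of the complement of $G_\ell$. Let $W=\prod_{\ell\ge1}\{1,\dots,n_\ell\}$, with the uniform product probability $\nu$.

For $0\le i\le\infty$, let $F_i$ be the quotient of $\mathbb T\times W$ in which
$$
(\theta,w)\sim(\theta,v)\iff w_\ell=v_\ell\ \text{ for all }1\le\ell\le i\text{ with }\theta\notin G_\ell .
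$$
Then $F_0$ is the circle. For $1\le i<\infty$, $F_i$ is a metric graph with $N_i$ edges of length $L_i$ over each $i$-cell. Let $d_i$ be the path metric of $F_i$.

The diamond fractal is the inverse limit $F=F_\infty$, with the metric $d=\lim_i d_i=\sup_i d_i$. Its measure $\mu$ is the image of $d\theta\otimes\nu$. This measure has full support, so continuous versions of functions are unique. We regard functions on $F_i$ as functions on $F$ and on $\mathbb T\times W$. In particular, $L^2(F)=L^2(\mathbb T\times W)$.

Let $\Delta_i$ be the Kirchhoff Laplacian of $F_i$. It acts as $\partial_\theta^2$ on continuous, edgewise $H^2$ functions whose outgoing derivatives sum to zero at each vertex. The diffusion on $F$ is the projective limit of the Brownian motions on the $F_i$ [4, 1]. That is, $P_t$ is the bounded operator on $L^2(F)$ that equals $e^{t\Delta_i}$ on each $L^2(F_i)$.

Call $u(\theta,w)$ a *level-$\ell$ function* if it is continuous in $\theta$, depends on $w$ only through $w_1,\dots,w_\ell$, and vanishes for $\theta\in G_\ell$. Such a function respects the identifications, so it is a continuous function on $F_i$ for all $i\ge\ell$. We obtain Lipschitz bounds from the following observation.

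> **(L)** Let $u_\ell$ be level-$\ell$ functions such that $u=\sum_{\ell\ge0} u_\ell$ converges pointwise. If $|\partial_\theta(u_0+\dots+u_i)|\le K$ off $G_i$ for every $i$, then $\operatorname{Lip}u\le K$.

Indeed, the $i$-th partial sum is $K$-Lipschitz on each edge of $F_i$. It is therefore $K$-Lipschitz for $d_i$, and hence for $d\ge d_i$. This bound passes to the limit.

Let $E_\ell$ be the average over $w_{\ell+1},w_{\ell+2},\dots$, and put $E_{-1}=0$. The differences $D_\ell=E_\ell-E_{\ell-1}$, $\ell\ge0$, are mutually orthogonal projections whose sum is the identity. Let $Q_t^\ell$ be the heat semigroup on $\mathbb T$ with Dirichlet conditions on $G_\ell$, acting in the variable $\theta$.

**Lemma 3.** *For $f\in L^2(F)$ we have $P_tf=\sum_{\ell\ge0}Q_t^\ell D_\ell f$ in $L^2(F)$.*

*Proof.* The right side defines an orthogonal sum of contractions. The space $L^2(F_i)$ is the closed span of the products $f=\varphi(\theta)\psi(w)$ with $\psi=D_\ell\psi$ for some $\ell\le i$ and with $\varphi$ as follows:

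- if $\ell=0$, then $\varphi=\cos k\theta$ or $\varphi=\sin k\theta$;
- if $\ell\ge1$, then $\varphi=\mathbf 1_I(\theta)\sin(kJ_\ell\theta)$ for an $\ell$-cell $I\subset\mathbb T$.

Such an $f$ is a level-$\ell$ function, and the right side maps it to $e^{-k^2J_\ell^2t}f$. On each edge, $\partial_\theta^2f=-k^2J_\ell^2f$. So it suffices to check the Kirchhoff condition at a vertex of $F_i$, lying over $\theta$, say.

If $\theta\notin G_\ell$, then $\varphi$ is smooth at $\theta$ and $\psi$ has the same value on all edges at the vertex. The outgoing derivatives cancel in left–right pairs.

If $\theta\in G_\ell$, the edges on each side fall into groups of $n_\ell$ that differ only in $w_\ell$. Since $\psi=D_\ell\psi$, the function $\psi$ sums to zero over each group. ∎

## 3. Proof of Theorem 1

Let $g(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$. We use three integrals over $\mathbb R$:
$$
\int|g'|=2g(0)=\frac1{\sqrt{\pi t}},\qquad
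\int|s\,g'(s)|\,ds=1,\qquad
\int|g''|=4\max|g'|=\frac1t\sqrt{\frac2{\pi e}}<\frac1{2t}.\tag{1}
$$
We may take $f$ Borel with $|f|\le1$ everywhere. Then $u_\ell=Q_t^\ell D_\ell f$ is a level-$\ell$ function. Fix $w$, suppress it from the notation, and put $f_\ell=E_\ell f(\cdot,w)$. Thus $|f_\ell|\le1$ and $f_{-1}=0$.

**Images.** Fix $i$ and a point $\theta\in\mathbb R\setminus G_i$. For $1\le\ell\le i$, let $I_\ell$ be the $\ell$-cell containing $\theta$. Given a function $h$ on $\mathbb R$, let $R_\ell h$ be the function that equals $h$ on $I_\ell$ and is odd about every point of $G_\ell$. Put $R_0h=h$. By the method of images, near $\theta$,
$$
u_\ell=g*h_\ell,\qquad\text{where } h_\ell=R_\ell(f_\ell-f_{\ell-1}).
$$
Let $m$ be the number of $\ell\in\{1,\dots,i\}$ with $L_\ell\ge\sqrt t$.

**Fine levels.** For $\ell\ge1$, let $A_\ell$ be the primitive of $h_\ell$ that vanishes at the midpoint of $I_\ell$. Since $|h_\ell|\le2$, we have $|A_\ell|\le L_\ell$ on $I_\ell$. Since $A_\ell$ is even about every point of $G_\ell$, this bound holds on all of $\mathbb R$. Near $\theta$ we have $u_\ell=g'*A_\ell$, so (1) gives
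$$
|u_\ell(\theta)|\le\frac{L_\ell}{\sqrt{\pi t}},\qquad |u_\ell'(\theta)|\le\frac{L_\ell}{2t}.\tag{2}
$$
The lengths $L_\ell$ with $m<\ell\le i$ are less than $\sqrt t$, and each is at most half the preceding one. Hence
$$
\sum_{m<\ell\le i}|u_\ell'(\theta)|\le\frac{2\sqrt t}{2t}=\frac1{\sqrt t}.\tag{3}
$$

**Coarse levels.** Summation by parts gives
$$
H:=\sum_{\ell=0}^mh_\ell=R_mf_m+\sum_{\ell=1}^m(R_{\ell-1}-R_\ell)f_{\ell-1}.\tag{4}
$$
Let $z\notin G_m$. To compute $R_\ell h(z)$, one reflects $z$ successively in the points of $G_\ell$ between $z$ and $\theta$, starting with the one nearest to $z$. One then evaluates $h$, with one change of sign per reflection. So $R_\ell h(z)$ depends on $\ell$ only through the set of these points.

Consequently, the $\ell$-th term of the last sum in (4) vanishes at $z$ unless a point of $G_\ell\setminus G_{\ell-1}$ lies between $z$ and $\theta$. The sets $G_\ell\setminus G_{\ell-1}$ are disjoint subsets of $G_m$, whose points are at least $\sqrt t$ apart. Hence at most $1+|z-\theta|/\sqrt t$ of these terms are nonzero. Each has modulus at most $2$, and $|R_mf_m|\le1$. Therefore
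$$
|H(z)|\le3+\frac{2|z-\theta|}{\sqrt t}.
$$
By (1),
$$
\Big|\sum_{\ell=0}^mu_\ell'(\theta)\Big|=|(g'*H)(\theta)|\le\frac3{\sqrt{\pi t}}+\frac2{\sqrt t}.\tag{5}
$$

**Conclusion.** Adding (3) and (5), we get
$$
|(u_0+\dots+u_i)'|\le\frac{3+3/\sqrt\pi}{\sqrt t}<\frac5{\sqrt t}\qquad\text{off }G_i .
$$
The first bound in (2) holds everywhere by continuity, so $\sum_\ell u_\ell$ converges uniformly. By Lemma 3 its sum is a version of $P_tf$, and (L) completes the proof. ∎

## 4. Proof of Theorem 2

The kernel of $Q_t^0$ is
$$
q_t^0(\theta,\eta)=\sum_{k\in\mathbb Z}g(\theta-\eta+2\pi k)=\frac1{2\pi}+\frac1\pi\sum_{k\ge1}e^{-k^2t}\cos k(\theta-\eta).
$$
For $\ell\ge1$, the kernel of $Q_t^\ell$ is
$$
q_t^\ell(\theta,\eta)=\frac{2J_\ell}\pi\sum_{k\ge1}e^{-k^2J_\ell^2t}\sin(kJ_\ell\theta)\sin(kJ_\ell\eta)
$$
when $\theta,\eta\in\mathbb T$ lie in the same $\ell$-cell, and is zero otherwise.

For $r\in\{0,1\}$ and $s>0$ we have $s^r\le1+s^2/4\le e^{s^2/4}$. Taking $s=kJ\sqrt t$ gives
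$$
\frac{2J}\pi\sum_{k\ge1}(kJ)^re^{-k^2J^2t}
\le\frac{2e^{-J^2t/2}}{\pi\,t^{r/2}}\sum_{k\ge1}Je^{-k^2J^2t/4}
\le\frac{2e^{-J^2t/2}}{\sqrt\pi\,t^{(1+r)/2}},\tag{6}
$$
because the middle sum is at most $\int_0^\infty e^{-\xi^2t/4}\,d\xi=\sqrt{\pi/t}$. With $J=J_\ell$, the right side of (6) bounds $|\partial_\theta^rq_t^\ell|$ off $G_\ell$ for $\ell\ge1$. With $J=1$ it bounds $|\partial_\theta^r(q_t^0-\frac1{2\pi})|$.

The kernel of $E_\ell$ with respect to $\nu$ is $N_\ell\mathbf 1\{w_k=v_k\text{ for all }k\le\ell\}$. So the kernel $c_\ell(w,v)$ of $D_\ell$ satisfies
$$
c_0=1,\qquad |c_\ell|\le N_\ell,\qquad c_\ell(w,w)\ge0 .
$$
For $x=(\theta,w)$ and $y=(\eta,v)$, set
$$
p_t(x,y)=\sum_{\ell\ge0}q_t^\ell(\theta,\eta)\,c_\ell(w,v).\tag{7}
$$
The $\ell$-th term is symmetric and is a level-$\ell$ function of each variable.

By (6) with $r=0$, the series converges uniformly and $|p_t-\frac1{2\pi}|\le2S(t)/\sqrt{\pi t}$. By Lemma 3, it is the kernel of $P_t$. Its partial sums are the heat kernels of the $F_i$, so it is also the kernel defined in [1] as their limit.

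By (6) with $r=1$ and by (L), $p_t$ is Lipschitz in each variable with constant $2S(t)/(\sqrt\pi\,t)$. In particular, it is continuous on $F\times F$. On the diagonal all terms of (7) are nonnegative, so $p_t(x,x)\ge q_t^0(\theta,\theta)\ge g(0)=(4\pi t)^{-1/2}$.

Finally, suppose that $n_\ell\le n$ for all $\ell$, and put $k=\ell_t$. We have $\sum_{\ell<k}N_\ell\le2N_{k-1}$. For $a\ge0$ we also have $N_{k+a}\le n^{a+1}N_{k-1}$ and $J_{k+a}^2t\ge4^a$. Hence
$$
S(t)\le\Big(2+\sum_{a\ge0}n^{a+1}e^{-4^a/2}\Big)N_{k-1}.
$$
If $k\ge2$, then $J_{k-1}<t^{-1/2}$, so $N_{k-1}=J_{k-1}^{\delta_t}\le t^{-\delta_t/2}$. If $k=1$, then $t\ge t_1:=j_1^{-2}$ and $S(t)\le e^{-(t-t_1)/2}S(t_1)$. On $[t_1,\infty)$ this is at most a constant times any fixed power of $t$. In both cases $S(t)\le Ct^{-\delta_t/2}$. ∎

## 5. Sharpness

The remarks in this section are not used in the proofs above.

**The rate in Theorem 1 is optimal on every diamond fractal.** For $0<t\le1$, take $k=\lfloor t^{-1/2}\rfloor$ and $f=\sin k\theta$. Then $P_tf=e^{-k^2t}f$. Since $d((\theta,w),(\eta,w))\le|\theta-\eta|$, we get $\operatorname{Lip}(P_tf)\ge ke^{-k^2t}$. Thus
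$$
\frac1{2e\sqrt t}\le\sup_{\|f\|_\infty\le1}\operatorname{Lip}(P_tf)\le\frac5{\sqrt t}\qquad(0<t\le1).
$$

**The exponents in (A) and (B) are optimal for constant parameters.** Let $\ell\ge2$ and $t=J_\ell^{-2}$, and assume $S(t)<\infty$. Let $\theta$ be the midpoint of an $\ell$-cell. Take $x=(\theta,w)$ and $y=(\theta,v)$, where $w$ and $v$ differ exactly in the $\ell$-th letter. Then $d(x,y)\le L_\ell=\pi\sqrt t$, and (7) gives
$$
p_t(x,x)-p_t(x,y)\ge N_\ell\, q_t^\ell(\theta,\theta)\ge\frac{2N_\ell}{\pi e\sqrt t}.\tag{8}
$$
For constant parameters, $N_\ell=t^{-\delta_t/2}$, so (8) matches (A) and (B) up to constants.

**Some uniformity hypothesis is needed for (A) and (B).** Assumption 1 of [2] presents (H) as a consequence of the condition that $n_\ell j_\ell e^{-(J_{\ell-1}/J_k)^2}\to0$ as $\ell\to\infty$ for each fixed $k$. That condition alone implies neither (H), nor (A), nor (B).

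To see this, take $j_\ell=2$ for all $\ell$. Let $n_\ell=\ell$ for $\ell\in\{2,4,8,\dots\}$, and $n_\ell=2$ otherwise. The limit condition holds, and $N_\ell\le4^\ell$. At $t=J_\ell^{-2}$, $\ell\ge2$, we therefore have $\delta_t\le2$ and
$$
t^{-\delta_t/2}=2^{\delta_t}N_{\ell-1}\le4N_\ell/n_\ell .
$$
Since $(n_\ell)$ is unbounded, (8) contradicts both (A) and (B). So (H), which the proofs in [2] invoke, must be read as part of the hypothesis there. Theorem 1 and the bounds in terms of $S(t)$ in Theorem 2 still hold in this example.
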